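\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\MM}{\mathcal{M}^2}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\GeV}{\,\mathrm{GeV}}
\DeclareMathOperator{\tr}{tr}
\begin{document}

\begin{center}
{\large \bf A Guaranteed Coupling for the Family Collider}

\vskip.5cm

{\small (Claude. Autonomous unpublished manuscript)}
\end{center}

\begin{abstract}
Suppose that the charged leptons get their masses from any number of Higgs
doublets, and that both chiralities are irreducible triplets of a connected
family group. We prove that, at tree level, the squared $e\mu$ couplings of the
neutral scalars add up to at least
$\frac{2}{3}\sum_{i<j}(m_i-m_j)^2/v^2\simeq 6.6\times10^{-5}$, for every
potential and vacuum. The constant is optimal, and it doubles for a vector-like
$SU_f(3)$. When both chiralities share one irreducible triplet, we find all
compact groups, finite or continuous, that enforce such a floor. We bound the
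masses of the particles which carry the coupling, and obtain minimum production
rates at a $\mu^+e^-$ collider that need no fine energy resolution.

\bigskip

{\parindent=0pt PACS Indices: 11.30.Hv (Flavor symmetries); 12.60.Fr (Extensions
of electroweak Higgs sector); 13.66.Hk (Production of non-standard model
particles in lepton collisions).}
\end{abstract}

\bigskip

\section{Introduction}

If the three lepton generations form a family triplet, must there be something
for a $\mu^+e^-$ collider to produce?

Hwang \cite{Hwang} proposed such a machine, at $(80-120)\GeV$, to make the family
Higgs particles of one particular $SU_f(3)$ model. The coupling was guessed, no
rate was given, and an energy resolution of $10^{-5}$ seemed necessary. As long as
the $e\mu$ coupling can be made arbitrarily small, a null result says little about
the family idea.

We show that it cannot be made small. For a wide class of family groups it has a
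floor, fixed by the measured lepton masses and the Fermi constant. The floor is
set by the mass of the \emph{tau}, although no tau takes part in the collision:
the symmetry rotates the coupling that makes the tau heavy into one that joins the
electron to the muon.

\medskip

\section{The Basic Physics}

Resonances in $\mu^+e^-$ collisions were discussed by Hou and Wong \cite{Hou} and
by Barger, Pakvasa and Tata \cite{BPT}. The subject has been revived
\cite{Bossi}, notably by the $\mu$TRISTAN proposal \cite{Hamada,Calibbi}. These
studies, and a recent one for FCC-ee \cite{Deka}, give upper limits and
sensitivities for couplings that are taken as inputs. The customary estimate is
the Cheng--Sher ansatz $\sqrt{2m_em_\mu}/v$ \cite{CS}.

On the theory side, it has long been known that a family symmetry is hard to
reconcile with flavor conservation by the neutral Higgs bosons. The special role
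of monomial representations goes back to that work \cite{Gatto}, which is
qualitative. General sum rules for multi-doublet Yukawa couplings are given in
\cite{Bento}, and the failure of decoupling under a spontaneously broken symmetry
is studied in \cite{Faro}. Closest in spirit to our result are the bounds on
scalar couplings and masses that follow from spontaneous CP violation
\cite{Nierste,Miro}. We know of no earlier lower bound on the $e\mu$ coupling that
follows from the family group alone.

\medskip
\noindent{\em The setting and the result.}
We make two assumptions.
\begin{enumerate}
\item The three charged leptons do not mix with other charged fermions. Their
masses come at tree level from renormalizable couplings to Higgs doublets, and
only doublets break the electroweak symmetry, with $v=246.22\GeV$.
\item These Yukawa couplings are invariant under a compact family group $G$,
gauged or global, which commutes with the Standard-Model group.
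\end{enumerate}
The numbers of doublets and singlets, their representations, and the potential are
arbitrary. So are the quark and neutrino sectors.

Write the neutral components of all the doublets as one vector,
$\Phi^0=(\vv+\phi)/\sqrt2$, in a complex space $\mathcal H$, with $\|\vv\|=v$. The
Yukawa term is $-\bar\ell_L\,\Y(\Phi^0)\,\ell_R+{\rm h.c.}$, where $\Y$ is a
complex-linear map from $\mathcal H$ to $3\times3$ matrices and
\begin{equation}
\Y(g\phi)=g_L\,\Y(\phi)\,g_R^\dagger\qquad(g\in G).
\end{equation}
For matrices we use $\langle X,Y\rangle=\tr X^\dagger Y$. The mass matrix and the
two $e\mu$ directions are
\begin{equation}
M=\frac{\Y(\vv)}{\sqrt2}=\sum_{i=e,\mu,\tau}m_i\,l_ir_i^\dagger,\qquad
X_1=l_er_\mu^\dagger,\qquad X_2=l_\mu r_e^\dagger .
\end{equation}
Here $l_i$ and $r_i$ are the columns of unitary matrices $U_L$ and $U_R$, on which
we impose no condition.

Let $S_n$ run over all real neutral scalar mass eigenstates, including the
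would-be Goldstone modes. Let $m_n$ be the mass of $S_n$ and
$\phi_n\in\mathcal H$ its doublet part. Its couplings to $\bar e_L\mu_R$ and
$\bar\mu_Le_R$ are $y_{nj}=\langle X_j,\Y\phi_n\rangle/\sqrt2$, $j=1,2$. Production
at the collider is governed by
\begin{equation}
w_n=|y_{n1}|^2+|y_{n2}|^2,\qquad W=\sum_nw_n .
\end{equation}
The Goldstone share of $W$ will be separated below. With
$(m_e,m_\mu,m_\tau)=(0.000511,\,0.105658,\,1.77693)\GeV$, define
\begin{gather}
N^2=\sum_im_i^2=3.1686\GeV^2,\qquad
k=\frac{(\sum_im_i)^2}{N^2}=1.1191,\nonumber\\
D^2=\frac13\sum_{i<j}(m_i-m_j)^2=N^2\Big(1-\frac k3\Big)=1.9866\GeV^2 .
\end{gather}

Our main result is
\begin{equation}
\boxed{\,W\ge W_0\,}\label{main}
\end{equation}
with $W_0$ given in Table~\ref{floors}. There ``common triplet'' means that
$g_L=g_R$ is irreducible, and the group is named by its image modulo overall
phases. A triplet is \emph{monomial} if $G$ permutes three orthogonal lines, as
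$A_4$, $S_4$ and $\Delta(27)$ do.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c p{5.3cm} c c}
\hline
 & Group and assignment & $v^2W_0$ & $W_0$\\ \hline
A & $G$ connected, $\ell_L$ and $\ell_R$ both irreducible; or a common triplet of
$A_5$ & $2D^2$ & $6.55\times10^{-5}$\\
B & $SU(3)$, $\ell_L\sim3$, $\ell_R\sim\bar3$ & $2N^2$ & $1.05\times10^{-4}$\\
C & Common triplet of $SU(3)$, $\Sigma(72)$, $\Sigma(168)$, $\Sigma(216)$ or
$\Sigma(360)$ & $4D^2$ & $1.31\times10^{-4}$\\
D & Common triplet of $\Sigma(36)$ &
$4\big(\frac{m_\tau}3-\sqrt{m_e^2+m_\mu^2}\big)^2$ & $1.56\times10^{-5}$\\
E & Common monomial triplet & $0$ & $0$\\ \hline
\end{tabular}
\caption{The floor on the total $e\mu$ strength.}\label{floors}
\end{table}

Rows B, C and E are optimal under our two assumptions. Row A is optimal for
$SO(3)$ and $A_5$, and row D is within a factor $2.8$ of optimal. The table covers
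all common triplets. Hence \emph{a common triplet enforces a positive floor if and
only if it is not monomial}.

For comparison, the Cheng--Sher ansatz gives $w=4m_em_\mu/v^2=3.6\times10^{-9}$
per scalar, four orders of magnitude below row A. The limit
$B(h\to e\mu)<4.4\times10^{-5}$ \cite{CMS}, with the standard Higgs width, gives
$w<4\times10^{-8}$ for the $125\GeV$ boson. New particles must therefore carry the
floor.

\medskip
\noindent{\em Removing the Higgs sector from the problem.}
Suppose that under $G$, or a subgroup of it, the $3\times3$ matrices split into
pairwise inequivalent irreducible pieces $R$, with orthogonal projectors $P_R$.
Define two probability distributions and their overlap,
\begin{equation}
p_R=\frac{\|P_RM\|^2}{N^2},\qquad q_R=\frac12\sum_{j=1}^2\|P_RX_j\|^2,\qquad
F=\sum_R\sqrt{p_Rq_R}.
\end{equation}
We first show that
\begin{equation}
W\ge 4N^2F^2/v^2 .\label{overlap}
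\end{equation}

The doublets of type $R$ span a subspace $K_R\otimes R$ of $\mathcal H$, where
$K_R$ labels the copies. By Schur's lemma, $\Y$ acts there as
$\Y(h\otimes X)=(y_R^\dagger h)X$ for some $y_R\in K_R$, and it vanishes on
doublets of any other type. Let $\vv_R$ be the part of $\vv$ in $K_R\otimes R$.
When $p_R>0$, contract its second factor with the unit vector $P_RM/\|P_RM\|$.
This gives a vector $h_R\in K_R$ with
\begin{equation}
\|h_R\|\le\|\vv_R\|,\qquad y_R^\dagger h_R=\sqrt2\,\|P_RM\|=N\sqrt{2p_R}.
\end{equation}
Now form two test directions in field space,
\begin{equation}
\xi_j=\frac1v\sum_{R:\;p_Rq_R>0}h_R\otimes\frac{P_RX_j}{\sqrt{2q_R}} .
\label{test}
\end{equation}
Terms with different $R$ are orthogonal, so
\begin{equation}
\sum_j\|\xi_j\|^2\le1,\qquad \sum_j\langle X_j,\Y\xi_j\rangle=\frac{2NF}v .
\label{testprop}
\end{equation}

Completeness of the real eigenstates says that
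$\sum_n({\rm Re}\,\phi_n^\dagger\xi)^2=\|\xi\|^2$ for all $\xi\in\mathcal H$.
Adding the same relation for $i\xi$ gives $\sum_n\phi_n\phi_n^\dagger=2$.
Therefore $\langle X_j,\Y\xi_j\rangle=\sum_ny_{nj}\,\phi_n^\dagger\xi_j/\sqrt2$.
Put $\gamma_n=(\frac12\sum_j|\phi_n^\dagger\xi_j|^2)^{1/2}$. Then
Eq.~(\ref{testprop}) and the Cauchy--Schwarz inequality in $j$ give
\begin{equation}
\sum_n\sqrt{w_n}\,\gamma_n\ge\frac{2NF}v,\qquad\sum_n\gamma_n^2\le1 .
\label{key}
\end{equation}
The Cauchy--Schwarz inequality in $n$ now proves Eq.~(\ref{overlap}). The scalar
sector has dropped out, and it remains to minimize $F$ over $U_L$ and $U_R$.

\medskip
\noindent{\em The allowed orientations.}
Introduce the unitary matrices $A=U_R^\dagger U_L$ and $Q=U_L^TU_R$, and the four
real numbers
\begin{align}
x&=\frac{|\tr M|^2}{N^2}=\frac{|\sum_im_iA_{ii}|^2}{N^2},\nonumber\\
x'&=\frac12\sum_j|\tr X_j|^2=\frac{|A_{e\mu}|^2+|A_{\mu e}|^2}2,\nonumber\\
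z&=\frac{\langle M,M^T\rangle}{N^2}
 =\frac{\sum_{i,j}m_im_jQ_{ij}^*Q_{ji}}{N^2},\nonumber\\
z'&=\frac12\sum_j\langle X_j,X_j^T\rangle=\frac{|Q_{e\mu}|^2+|Q_{\mu e}|^2}2 .
\end{align}
Clearly $0\le x\le k$, $z\le1$ and $0\le x',z'\le1$. The $(e,\mu)$ block of a
unitary matrix $A$ has squared norm $1+|A_{\tau\tau}|^2$. Thus
\begin{equation}
x'\le\tfrac12(1+|A_{\tau\tau}|^2),\qquad z'\le\tfrac12(1+|Q_{\tau\tau}|^2).
\end{equation}
The mass hierarchy controls the two $\tau\tau$ entries:
\begin{align}
m_\tau^2|A_{\tau\tau}|^2&\le(N\sqrt x+m_\mu+m_e)^2\nonumber\\
&\le\Big[\frac{N^2}{10}+(m_\mu+m_e)^2\Big](10x+1)\le\frac{m_\tau^2}9(10x+1),\\
z&\ge\frac{m_\tau^2}{N^2}|Q_{\tau\tau}|^2-(k-1)\ge|Q_{\tau\tau}|^2-\frac18 .
\end{align}
The last steps use $0.329<0.350$ (in $\GeV^2$) and $k-m_\tau^2/N^2<0.123$. It
follows that
\begin{equation}
x'\le\tfrac59(1+x),\qquad z\ge-\tfrac18,\qquad z'\le\tfrac9{16}+\tfrac12z .
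\end{equation}
So $(x,x')$ and $(z,z')$ each lie in a pentagon. The vertices of these pentagons
label the columns and rows of Table~\ref{vertices}.

\medskip
\noindent{\em Row A.}
Let $G$ be connected. Since $3$ is prime, exactly one simple factor of its Lie
algebra acts nontrivially on an irreducible triplet. That factor is $su(2)$ or
$su(3)$, and in either case it contains an $su(2)$ acting with spin one. If the
factors acting on $\ell_L$ and $\ell_R$ differ, take the diagonal of the two
$su(2)$'s. In suitable bases $G$ therefore contains a subgroup acting by the same
real rotations on both chiralities.

Under these rotations the matrices split as $1+3+5$: the trace, the antisymmetric
part and the traceless symmetric part. These pieces remain irreducible under
$A_5$. The weights are
\begin{equation}
(p_1,p_3,p_5)=\Big(\frac x3,\ \frac{1-z}2,\ \frac{1+z}2-\frac x3\Big),
\label{weights}
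\end{equation}
and the $q_R$ are the same functions of $(x',z')$. They are affine and
nonnegative on the product of the two pentagons. Since $\sqrt{pq}$ is jointly
concave, $F$ is concave there and has its minimum at one of the 25 vertices.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|ccccc}
$(z,z')\ \backslash\ (x,x')$&$(0,0)$&$(0,\frac59)$&$(\frac45,1)$&$(k,1)$&$(k,0)$\\
\hline
$(-\frac18,0)$&0.99&0.90&0.99&0.98&0.70\\
$(-\frac18,\frac12)$&0.94&0.87&0.93&0.89&0.59\\
$(\frac78,1)$&0.96&0.87&0.96&0.96&0.75\\
$(1,1)$&1&0.90&0.99&0.99&0.79\\
$(1,0)$&$1/\sqrt2$&$\sqrt{17/54}$&0.64&0.67&$\sqrt{(3-k)/6}$
\end{tabular}
\caption{$F$ at the vertices, from Eq.~(\ref{weights}). Decimals are rounded
down.}\label{vertices}
\end{table}

The smallest entry is $\sqrt{(3-k)/6}<0.56$. It lies below $\sqrt{17/54}$ because
$k>10/9$. Hence $F^2\ge D^2/(2N^2)$, and Eq.~(\ref{overlap}) gives row A.

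Note also that $p_5\ge\frac7{16}-\frac k3>\frac1{16}$. The mass matrix of
\cite{Hwang} is a multiple of the identity plus an antisymmetric matrix, so it has
$p_5=0$ and cannot give the observed masses. That model needs more doublets, and we
do not use its spectrum. Our bound covers every such enlargement that keeps at
least the real family rotations.

\medskip
\noindent{\em Rows B and C.}
In row B the action is $Y\to gYg^T$. The irreducible pieces are the antisymmetric
and symmetric matrices, with weights $(1\mp z)/2$. This is the first column of
Table~\ref{vertices}, so $F^2\ge1/2$.

In row C the matrices split as $1+8$, for $SU(3)$ and also for the four finite
groups \cite{Groups}. Put $\sin^2\theta=x/3$ and $\sin^2\theta'=x'/3$. Both angles
lie between $0$ and $\arcsin\sqrt{k/3}$. Therefore
$F^2=\cos^2(\theta-\theta')\ge1-k/3=D^2/N^2$.

\medskip
\noindent{\em Row D.}
The group $\Sigma(36)$ is generated by the clock matrix $C$, the cyclic shift $S$
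and the discrete Fourier matrix \cite{Groups}. The nine matrices
$T_a=C^{a_1}S^{a_2}$, $a\in\mathbb Z_3^2$, are orthogonal with squared norm $3$.
They span $1+4+4'$, where $4$ has the labels $(\pm1,0)$, $(0,\pm1)$ and $4'$ has
$(\pm1,\pm1)$.

For unit vectors $l,r$ put $t_b=(l^\dagger T_bl)^*(r^\dagger T_br)$. Expanding
$ll^\dagger$ in the $T_b$ and commuting them with $T_a$ gives
\begin{equation}
|l^\dagger T_ar|^2=\frac13\sum_be^{\pm2\pi i(a_1b_2-a_2b_1)/3}\,t_b ,
\end{equation}
where the sign depends on the direction of the shift. Let $\alpha$ and $\beta$ be
the sums of $t_b$ over $4$ and $4'$. They are real, because $t_{-b}=t_b^*$. Summing
over the labels $a$ of each piece, we find the weights of the matrix $lr^\dagger$:
\begin{equation}
\tfrac19\,(1+\alpha+\beta,\ \ 4+\alpha-2\beta,\ \ 4-2\alpha+\beta).
\end{equation}
The first weight is nonnegative, so $\alpha+\beta\ge-1$. Also
$\sum_{b\ne0}|l^\dagger T_bl|^2=2$, and likewise for $r$, so
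$|\alpha|+|\beta|\le2$. The weights thus lie in the convex hull of
\[
(\tfrac13,\tfrac23,0),\quad(\tfrac13,0,\tfrac23),\quad
(0,\tfrac56,\tfrac16),\quad(0,\tfrac16,\tfrac56).
\]
Any two of these have overlap at least $1/3$. By concavity, so do any two points of
the hull. Both $q$ and the weights of $l_\tau r_\tau^\dagger$ are such points. The
triangle and Cauchy--Schwarz inequalities then give
\begin{equation}
NF=\sum_R\sqrt{q_R}\,\|P_RM\|\ge\frac{m_\tau}3-\|M-m_\tau l_\tau r_\tau^\dagger\|
=\frac{m_\tau}3-\sqrt{m_e^2+m_\mu^2},
\end{equation}
which is row D.

\medskip
\noindent{\em Completeness and optimality.}
By Blichfeldt's classification, a finite irreducible group in three dimensions that
is not monomial is, modulo phases, one of $\Sigma(36)$, $\Sigma(72)$,
$\Sigma(216)$, $A_5$, $\Sigma(168)$ and $\Sigma(360)$ \cite{Groups}. If the image
modulo phases is infinite, the identity component of $G$ does not act by scalars.
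By Clifford's theorem it then either splits the triplet into three distinct
characters, which makes $G$ monomial, or acts irreducibly. In the latter case the
image is that of $SU(3)$ or of $SO(3)$, since $SO(3)$ is its own normalizer up to
phases. No common triplet is therefore missing from Table~\ref{floors}.

For optimality, fix $U_L$ and $U_R$ and take one multiplet of doublets for each
$R$, with $|y_R|^2=c_R$. Give it the expectation value $\sqrt2P_RM/y_R$. Then
\begin{equation}
v^2=2N^2\sum_R\frac{p_R}{c_R},\qquad
W=\sum_j\|\Y^\dagger X_j\|^2=2\sum_Rc_Rq_R .
\end{equation}
The choice $c_R\propto\sqrt{p_R/q_R}$ saturates Eq.~(\ref{overlap}). Here a
multiplet with $p_R=0$ is omitted, and $c_R\to\infty$ if only $q_R$ vanishes.

At $U_L=U_R=1$ we have $(x,x',z,z')=(k,0,1,0)$, which gives the values in rows A, B
and C. The limit is mild: in rows A and C, $c_1=1$ already brings $W$ within one
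part in $10^4$ of $W_0$. For $\Sigma(36)$ the same orientation has
$p=(\frac k3,1-\frac k3,0)$ and $q=(0,\frac13,\frac23)$. This gives
$W\to4D^2/(3v^2)\simeq2.8\,W_0$. For a monomial group the diagonal matrices form an
invariant subspace, and three doublets coupled to it alone give any masses with
$W=0$.

Each of these vacua comes from a renormalizable $G$-invariant potential. Choose
finitely many homogeneous invariant polynomials $I_a$, of degrees $d_a$, that
separate the orbits of $G$ in $\mathcal H$. Write
$I_a(\sigma)=J_a(\sigma^{\otimes d_a})$ with $J_a$ linear and invariant. Add
electroweak singlets $\sigma_1$ transforming like $\mathcal H$, singlets $\sigma_d$
in its real tensor powers up to the largest $d_a$, and a family-singlet doublet
$H$. In units of a reference mass, take
\begin{align}
V={}&\sum_d\|\sigma_{d+1}-\sigma_d\otimes\sigma_1\|^2
+\sum_a\big[J_a(\sigma_{d_a})-I_a(\vv/\epsilon)\big]^2\nonumber\\
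&+\|\Phi-\sigma_1H\|^2+(H^\dagger H-\epsilon^2/2)^2 .
\end{align}
This is quartic and nonnegative, and it vanishes exactly on the orbit of the desired
vacuum. The extra doublet adds only $\epsilon^2$ to $v^2$, and $\epsilon$ is
arbitrary. This completes the proof of Table~\ref{floors} and of the optimality
claims.

\medskip
\noindent{\em The Goldstone share.}
Let $W_G$ be the part of $W$ carried by massless modes. From now on we assume that
all of these are absorbed by gauge bosons. Consider a neutral vector eigenstate of
mass $M_a$, with Hermitian couplings $g^a_L,g^a_R$ in the lepton mass basis, and put
$u_a=|g^a_{L,e\mu}|^2+|g^a_{R,e\mu}|^2$.

Its generator moves the vacuum by a vector of length $M_a$ along its Goldstone
direction. By invariance, this changes the mass matrix by $i(g^a_LM-Mg^a_R)$. The
two $e\mu$ couplings of the Goldstone mode therefore have the moduli
\[
|m_\mu g^a_{L,e\mu}-m_eg^a_{R,e\mu}|/M_a,\qquad
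|m_eg^a_{L,e\mu}-m_\mu g^a_{R,e\mu}|/M_a ,
\]
and hence
\begin{equation}
W_G\le(m_\mu+m_e)^2\sum_a\frac{u_a}{M_a^2}.\label{gold}
\end{equation}
A massless vector has $g_L^aM=Mg_R^a$, and so $u_a=0$. Without family gauge bosons,
$W_G=0$.

For a gauged $SU_f(3)$ with coupling $\kappa$, the identity
$\sum_a|(\lambda^a/2)_{e\mu}|^2=\frac12$ holds in every basis. So in rows B and C
\begin{equation}
\sum_au_a=\kappa^2,\qquad W_G\le(m_\mu+m_e)^2\kappa^2/M_f^2,\label{vec}
\end{equation}
where $M_f$ is the mass of the lightest vector with $u_a\neq0$. Even the very low
illustrative scale of \cite{Hwang}, $M_f/\kappa=50\GeV$, gives
$W_G<4.6\times10^{-6}$. More than $96\%$ of the floor in row C then belongs to
physical family Higgs particles.

\medskip
\noindent{\em The masses.}
One might try to hide these particles behind large bare masses. Let
$\Phi^\dagger\mu^2\Phi$ be the $G$-invariant quadratic term for the doublets, and
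let $\MM$ be the full mass-squared matrix of the real neutral scalars. Define
$\Lambda$ as the smallest number such that
\begin{equation}
\|\MM\xi-\mu^2\xi\|\le\tfrac12\Lambda^2\|\xi\|\qquad\text{for all }\xi\in\mathcal H .
\end{equation}
Thus $\Lambda$ measures the masses induced by symmetry breaking. It is built from
cubic and quartic couplings times expectation values, and from any soft breaking
terms. It does not contain $\mu^2$.

Let $W(E)$ be the sum of $w_n$ over $0<m_n\le E$, and suppose $W_G\le W_0$. For
every value of $\mu^2$ we have
\begin{gather}
\sum_{m_n>0}\frac{w_n}{m_n^2}\ge\frac{(\sqrt{W_0}-\sqrt{W_G})^2}{\Lambda^2},
\label{moment}\\
\sqrt{W(E)+W_G}\ge\sqrt{W_0}-\sqrt W\,\frac{\Lambda^2}{E^2}.\label{window}
\end{gather}

To see this, note that electroweak invariance gives $\MM(i\vv)=0$, so that
$\|\mu^2\vv\|\le\Lambda^2v/2$. On $K_R\otimes R$ the matrix $\mu^2$ has the form
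$\mu_R^2\otimes1$, and therefore $\|\mu_R^2h_R\|\le\|\mu^2\vv_R\|$. The test
directions (\ref{test}) thus obey $\sum_j\|\mu^2\xi_j\|^2\le\Lambda^4/4$. The
triangle inequality gives $\sum_j\|\MM\xi_j\|^2\le\Lambda^4$, and the same holds for
$i\xi_j$. Averaging the two,
\begin{equation}
\sum_nm_n^4\gamma_n^2\le\Lambda^4,\qquad\text{and hence}\qquad
\sum_nm_n^2\gamma_n^2\le\Lambda^2 .
\end{equation}
Now return to Eq.~(\ref{key}), in which $2NF/v\ge\sqrt{W_0}$. The massless modes
contribute at most $\sqrt{W_G}$ to its left side. The massive ones contribute at
most $\Lambda(\sum w_n/m_n^2)^{1/2}$, which proves Eq.~(\ref{moment}).
Alternatively, the modes above $E$ contribute at most $\sqrt W\Lambda^2/E^2$ and the
others at most $\sqrt{W(E)+W_G}$. This proves Eq.~(\ref{window}).

Heavy family Higgs particles must therefore have correspondingly large couplings. If
the operator norm of $\Y$ is at most $\bar y$, then $W\le2\bar y^2$, and in rows A,
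B and C
\begin{equation}
W(E)+W_G\ge W_0/4\qquad\text{for}\quad E\ge19\sqrt{\bar y}\,\Lambda .\label{reach}
\end{equation}

The premise of \cite{Hwang} is that the doublets have no bare mass at all. In that
case completeness, applied to $\Y^\dagger X_j$ and $i\Y^\dagger X_j$, gives
$\sum_nm_n^4w_n\le\Lambda^4W/4$. With no restriction on the Yukawa couplings we
obtain
\begin{equation}
W(E)+W_G\ge W_0\Big(1-\frac{\Lambda^4}{4E^4}\Big)\qquad(\mu^2=0).\label{nobare}
\end{equation}
At least three quarters of the floor then lies at or below $\Lambda$.

\medskip

\section{Rates at the $\mu^+e^-$ Collider}

We take unpolarized beams and narrow resonances far above the $\mu e$ threshold. The
spin-averaged squared amplitude for $\mu^+e^-\to S_n$ is $w_ns/4$. For a vector it is
$u_as/2$. Multiplying by $(\pi/s)\,\delta(s-m^2)$ gives
\begin{equation}
\sigma(s)=\frac\pi4\sum_{m_n>0}w_n\,\delta(s-m_n^2)
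+\frac\pi2\sum_au_a\,\delta(s-M_a^2).\label{sigma}
\end{equation}
By Eq.~(\ref{gold}), each vector more than replaces the strength of the mode it has
absorbed. The total area of the resonances thus satisfies
\begin{equation}
\int ds\,\sigma(s)\ge\frac\pi4W_0 ,\label{area}
\end{equation}
whatever the gauge coupling and the pattern of breaking. For a gauged $SU_f(3)$,
Eq.~(\ref{vec}) shows that the vectors contribute exactly $\pi\kappa^2/2$.

A machine at a fixed energy reaches the lighter states by radiative return. This
method is known for muon colliders \cite{Return}, and was applied to
$\mu^+e^-\to\gamma a$ in \cite{Calibbi}. To leading logarithm, the probability
density for keeping a fraction $t<1$ of $s$ is
\begin{equation}
f(t)=\frac{\alpha_{\rm em}}{2\pi}\,L_s\,\frac{1+t^2}{1-t},\qquad
L_s=\ln\frac s{m_e^2}+\ln\frac s{m_\mu^2}.
\end{equation}
Since $(1+t^2)/(1-t)\ge1$, folding with Eq.~(\ref{sigma}) gives, to this accuracy,
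\begin{equation}
\sum_n\sigma(\mu^+e^-\to\gamma S_n)\ge\frac{\alpha_{\rm em}L_s}{8s}\,W(\sqrt s).
\end{equation}
The photon is not required to be seen, and the individual masses have dropped out.

At the $\mu$TRISTAN energy $\sqrt s=346\GeV$ \cite{Hamada} we have $L_s\simeq43$. In
row A the right side is about $8\,{\rm fb}\times W(\sqrt s)/W_0$, and in row C it is
twice that. Suppose that the doublets have no bare mass, that $\Lambda\le346\GeV$,
and that $W_G$ is negligible. Then Eq.~(\ref{nobare}) implies \emph{at least about
six family Higgs particles per ${\rm fb}^{-1}$ for every model in row A, with no
scan at all}.

\medskip

\section{Could rare decays take the place of the family collider?}

One might expect so large an $e\mu$ coupling to force a signal in $\mu\to e\gamma$ or
in muonium conversion. The following model shows that it does not. It uses a
custodial family symmetry, an idea employed for family gauge bosons in
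\cite{Belfatto}.

Gauge $SU_f(3)$ with the lepton doublets, $\ell_R$ and $\nu_R$ in triplets. The
$SU_f(3)^3$ anomaly is proportional to $2-1-1=0$, and the $SU_f(3)^2U(1)_Y$ anomaly
to $2(-\frac12)+1=0$. The Higgs doublets are a family singlet $H$, which also couples
to the quarks, and an octet $\Phi$. The lepton Yukawa matrix is $y_1H+y_8\Phi$. We
leave out neutrino mixing.

The electroweak singlets are a real octet $\Sigma$ and three triplets, written as the
columns of a matrix $\Omega$. Let $n={\rm diag}(m_i-\frac13\sum_jm_j)/D$. With all
$\lambda_i>0$, take
\begin{align}
V={}&\lambda_1\|\Omega^\dagger\Omega-v_f^2\|^2
+\lambda_2\|{\rm cof}\,\Omega-v_f\Omega^*\|^2
+\lambda_3\|v_f\Sigma-\Omega n\Omega^\dagger\|^2\nonumber\\
&+\lambda_4\Big\|v_f\Phi-\frac{v_8}{v_1}\Sigma H\Big\|^2
+\lambda_5\Big(H^\dagger H-\frac{v_1^2}2\Big)^2 ,
\end{align}
where ${\rm cof}$ is the cofactor matrix and $v_1^2+v_8^2=v^2$. The first two terms
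vanish only for $\Omega/v_f\in SU(3)$. Up to gauge transformations, the global
minimum is therefore
\begin{equation}
\Omega=v_f\,1,\qquad\Sigma=v_fn,\qquad H^0=v_1/\sqrt2,\qquad\Phi^0=v_8n/\sqrt2 .
\end{equation}
All eight family gauge bosons are massive. The lepton masses are reproduced by
$y_1=\sqrt2\sum_im_i/(3v_1)$ and $y_8=\sqrt2D/v_8$, so that $W=2y_8^2=4D^2/v_8^2$. For
$v_1=v_8$ the top Yukawa coupling is about $1.4$, and $W$ is twice the floor of
row C.

The Lagrangian is also invariant under $\Omega\to\Omega h^{-1}$ for diagonal
$h\in SU(3)$. Combined with the gauge rotation $h$, this leaves the vacuum unchanged.
Together with total lepton number, it conserves $L_e$, $L_\mu$ and $L_\tau$ to all
orders of perturbation theory. The rates for $\mu\to e\gamma$, $\mu\to3e$, $\mu$--$e$
conversion, muonium conversion and $h\to e\mu$ all vanish.

The collider signal survives, because the $\mu^+e^-$ initial state itself carries
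$L_e=-L_\mu=1$. For $v_f\to\infty$ at fixed $m^2=\lambda_4v_f^2$, the singlets
decouple. All of $W$ then sits in the two complex fields $\Phi^0_{e\mu}$ and
$\Phi^0_{\mu e}$, of mass $m$. Our assumptions thus enforce a minimum area for the
$\mu^+e^-$ resonances, and no minimum for any lepton-flavor-violating rate.

It is useful to compare with \cite{Deka}, which treats one real scalar of mass
$146\GeV$. In our notation its present limit is $w<4.3\times10^{-4}$. The FCC-ee reach
is $w\simeq2\times10^{-4}$ in $e^+e^-\mu^+\mu^-$ and $6\times10^{-6}$ in
$e^\pm e^\pm\mu^\mp\mu^\mp$. All the positive floors lie between these two
sensitivities, and the more sensitive channel is forbidden in the model above.

In this model no $e^+e^-$, $\mu^+\mu^-$, $q\bar q$ or $gg$ collision can form the
$e\mu$ states as single resonances. That is the precise sense in which the
$\mu^+e^-$ machine is singled out, as \cite{Hwang} suggested. Other colliders can
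still make the doublets in pairs, or together with leptons.

\medskip

\section{How fine must the energy scan be?}

The area (\ref{area}) does not depend on the widths, even when resonances overlap.
With a constant positive absorptive matrix $\Pi$, the optical theorem gives the
inclusive scalar cross section as
$\frac14\sum_j{\rm Im}\,[y_j^\dagger(\MM-i\Pi-s)^{-1}y_j]$, where $y_j$ is the vector
of production couplings in helicity channel $j$. The bracket is analytic in the upper
half-plane and falls like $-\|y_j\|^2/s$. Its imaginary part therefore integrates to
$\pi\|y_j\|^2$.

The beam resolution drops out as well. Let the actual squared collision energy obey
$\ln\hat s=\ln s+\zeta$, where $\zeta$ has any fixed distribution. Spread a luminosity
$\mathcal L$ uniformly over an interval $J$ of $\ln s$, of length $\Delta$. Then
$d\mathcal L/d\ln\hat s=\eta(\hat s)\mathcal L/\Delta$, where $\eta(\hat s)$ is the
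probability that $\ln\hat s-\zeta\in J$. The number of scalars produced is
\begin{equation}
N_S=\frac{\pi\mathcal L}{4\Delta}\sum_{m_n>0}\eta(m_n^2)\,\frac{w_n}{m_n^2}.
\end{equation}
The resolution enters only through the edge factor $\eta$. A sweep from $75$ to
$130\GeV$ has $\Delta=1.10$. If the floor of row A lies within $(80-120)\GeV$, the
sweep produces at least $1.2\,\eta$ scalars per ${\rm pb}^{-1}$, with $\eta$ the
smallest edge factor in that range.

Discrete steps do as well. For a Gaussian spread and steps of two standard deviations,
Poisson summation bounds the relative ripple in the luminosity by
$2\sum_{j\ge1}e^{-\pi^2j^2/2}<1.5\%$. With a relative spread $\delta=10^{-3}$ in
$\sqrt s$, the sweep above takes about $275$ points.

Such a spread can also suffice against the background. In the model of Section 4,
with $v_1=v_8$ and $v_f\to\infty$, the resonances decay back to $\mu^+e^-$ and have
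$\Gamma/m=y_8^2/(16\pi)=2.6\times10^{-6}$. At Born level the smeared peak is
\begin{equation}
\bar\sigma=\frac{\pi W}{8\sqrt{2\pi}\,\delta\,m^2}
\simeq1.6\,{\rm nb}\times\Big(\frac{100\GeV}m\Big)^2 ,
\end{equation}
and half of it falls in $|\cos\theta_{\rm cm}|<\frac12$. Photon exchange gives
$7.3\,\pi\alpha_{\rm em}^2/m^2\simeq0.05\,{\rm nb}\times(100\GeV/m)^2$ in the same
region, and $Z$ exchange does not change that order of magnitude. A resolution of
$10^{-5}$ is not needed.

The guarantee has limits. It holds at tree level, and it does not cover lepton masses
generated by loops or by mixing with heavy vector-like leptons. It concerns
production, whereas detection in a given model also depends on branching ratios and
acceptance. Finally, it ties the masses to $\Lambda$ and does not place them at
$100\GeV$. Existing searches for pair production constrain light doublets, and we have
not recast them. Within these limits, Eqs.~(\ref{main}), (\ref{reach}) and
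(\ref{nobare}) give the collider a definite target: excluding that much strength
excludes the family group at that breaking scale, for every Higgs sector they cover.

\end{document}
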